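\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs,tikz,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\rng}[1]{\langle #1\rangle}
\newcommand{\RSP}{\textsc{Rectilinear Shortest Path}\xspace}
\newcommand{\TA}{\textsc{Tuple Acceptance}\xspace}

\title{Shortest Rectilinear Paths among Boxes\\ in Three and More Dimensions}
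\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding an $L_1$ shortest path between two points amid axis-parallel obstacles. Clarkson, Kapoor and Vaidya (SoCG 1987) solved it in near-linear time in the plane and in $O(n^2\log^3 n)$ time in three dimensions. The exponent $2$ has not been improved since. For $n$ arbitrary boxes in $\R^d$, de Berg, van Kreveld, Nilsson and Overmars (1992) achieved $O(n^d\log n)$ time.

We show that, under a weak fine-grained hypothesis, the right exponent is $d-1$ for every fixed $d\geq 3$. We give:
\begin{itemize}
\item an $\Ot(n^{d-1})$ algorithm for $n$ possibly overlapping boxes in $\R^d$;
\item a matching $n^{d-1-o(1)}$ lower bound, unless satisfiability of nondeterministic branching programs can be decided exponentially faster than by exhaustive search;
\item in $\R^3$, the same quadratic lower bound for orthogonal polyhedra with $n$ vertices, so the algorithm of Clarkson, Kapoor and Vaidya is conditionally optimal up to $n^{o(1)}$ factors.
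\end{itemize}
The three-dimensional bound also follows from the orthogonal vectors hypothesis. The reduction uses the independence of the coordinates in striped regions to turn a path into a run of a register machine.
\end{abstract}

\section{Introduction}

The cost of finding a shortest obstacle-avoiding path depends sharply on the dimension. In the plane, an $L_1$ shortest path among polygons can be found in near-linear time~\cite{CKV87,Mitchell92}. In $\R^3$, the Euclidean problem among polyhedra is NP-hard~\cite{CR87}. Axis-parallel obstacles with the $L_1$ metric form the basic setting that remains polynomial in every fixed dimension.

We study this setting under the name \RSP. The input consists of $n$ open axis-parallel boxes in $\R^d$, which may overlap, and two points $s,t$ in the \emph{free space} $F$, the complement of their union. The task is to compute the $L_1$ length of a shortest path from $s$ to $t$ in $F$. In the \emph{polyhedral version} for $d=3$, the obstacles are disjoint orthogonal polyhedra with $n$ vertices in total.

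Clarkson, Kapoor and Vaidya~\cite{CKV87} solved the polyhedral version in $O(n^2\log^3 n)$ time. Choi and Yap~\cite{CY95} obtained $O(n^2\log n)$ time when the obstacles are pairwise disjoint boxes. To our knowledge, neither a truly subquadratic algorithm nor any polynomial super-linear lower bound has been found since.

\begin{question}\label{q:3d}
Can an $L_1$ shortest path among orthogonal obstacles in $\R^3$ be computed in $O(n^{2-\eps})$ time for some $\eps>0$?
\end{question}

For arbitrary boxes in $\R^d$, the best bound we know of is the $O(n^d\log n)$ bound of de Berg, van Kreveld, Nilsson and Overmars~\cite{BKNO92}, whose algorithm can also charge for bends. This is roughly the size of the grid spanned by the boxes.

\begin{question}\label{q:d}
What is the right exponent for \RSP in $\R^d$?
\end{question}

\subsection{Our contribution}

\begin{table}[b]
\centering
\caption{Previous and new bounds. The lower bounds are conditional.}\label{tab:overview}
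\begin{tabular}{llll}
\toprule
obstacles & previous time & new time & new lower bound\\ \midrule
orthogonal polyhedra in $\R^3$ & $O(n^2\log^3 n)$~\cite{CKV87} & -- & $n^{2-o(1)}$\\
boxes in $\R^d$, $d\geq3$ & $O(n^d\log n)$~\cite{BKNO92} & $\Ot(n^{d-1})$ & $n^{d-1-o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

We answer both questions with matching bounds; see Table~\ref{tab:overview}. Throughout, $d$ is a constant and $\Ot$ hides polylogarithmic factors. We begin with the algorithm.

\begin{theorem}\label{thm:upper}
\RSP in $\R^d$ can be solved in $\Ot(n^{d-1})$ time.
\end{theorem}

The proof shows that a shortest path can be cut, at grid points on $(d-2)$-dimensional faces of the boxes, into pieces that are unaffected by the obstacles. We then connect these points using the median projections of Clarkson, Kapoor and Vaidya.

Our main result says that this exponent cannot be lowered without a breakthrough for satisfiability. A \emph{nondeterministic branching program} is a directed acyclic graph with a source and a sink, whose edges are labeled by literals or by the constant true. It is satisfiable if some assignment makes all labels on some source--sink path true. In the $k$-OV problem we are given $k$ lists of $m$ vectors in $\{0,1\}^\Delta$, and must decide whether one can pick a vector from each list so that every coordinate is zero in at least one of them.

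\begin{theorem}[Main theorem]\label{thm:lower}
Let $d\geq3$, $k:=d-1$ and $0<\eps<1$. If \RSP in $\R^d$ can be solved in $O(n^{k-\eps})$ time, then
\begin{enumerate}[(a)]
\item $k$-OV can be solved in $m^{k-\eps}\,\poly(\Delta,\log m)$ time; and
\item satisfiability of nondeterministic branching programs with $\nu$ variables and $S$ nodes can be decided in $2^{(1-\eps/k)\nu}\,\poly(S,\nu)$ time.
\end{enumerate}
It suffices that the algorithm handles integer coordinates of size $n^{O(1)}$. For $d=3$, the same conclusions follow from an $O(n^{2-\eps})$ algorithm for the polyhedral version.
\end{theorem}

The choice of hypothesis matters. The 3SUM and APSP hypotheses were recently refuted~\cite{AV26}, and subexponential algorithms for CNF formulas of constant width have been announced, which refute ETH and SETH (see the account in~\cite{Chukhin26}). We rely on none of these four hypotheses. For $k=2$, statement~(a) contradicts the orthogonal vectors hypothesis. Statement~(b) contradicts the branching program hypothesis of Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}, and would speed up satisfiability for arbitrary De Morgan formulas of subexponential size. As far as we know, no algorithm achieving (a) or (b) exists in the literature. As in~\cite{AHVW16}, even much smaller savings would settle an open problem in circuit complexity.

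\begin{corollary}\label{cor:circuit}
Let $d\geq 3$. If \RSP in $\R^d$ can be solved deterministically in $O(n^{d-1}/\log^c n)$ time for every constant $c$, then $\mathrm{NEXP}$ does not have polynomial-size formulas.
\end{corollary}

Our starting point is the work of Casel, Kisfaludi-Bak, Kleist, Lamme, Oh and Wang~\cite{CKKLOW26} on touring orthogonal polygons. They observe that in a region where the input consists of stripes, movements along different axes can be optimized independently, and this drives the dense case of their subquadratic algorithm. They also use two families of combs to let a tour in $\R^3$ select a pair of vectors by its $x$- and $y$-coordinates. We use independence as a form of \emph{memory}. If a planar maze in the $xz$-plane is extruded in the $y$-direction, then a shortest path through it changes $x$ as the maze dictates and retains $y$. Thus $x$ and $y$ behave like registers, and $O(N)$ boxes act on $N^2$ register contents at once.

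The difficulty is to make the registers interact. The combs of~\cite{CKKLOW26} are visited one after another, so they can occupy the same region at no cost. Obstacles are all present at once, and two families of $N$ stripes that cut through each other create $N^2$ vertices. We therefore let the maze for one register depend only on the \emph{leading bit} of another. To reach the remaining bits, we rotate them to the front. Shuffling and filtering classes of paths in this manner goes back to Canny and Reif~\cite{CR87}, whose gadgets depend on the Euclidean metric.

In our setting a rotation forces two bundles of $N$ paths to cross within a planar maze. We let them cross in an empty room with $O(N)$ vertices. A path can change lanes there for free, which corrupts a register; we call this \emph{drift}. The room is shaped so that each bundle can drift in only one direction. We later undo the rotation in a way that allows drift in the \emph{same} direction again. The two errors then add up, and a linear cost placed before and after the pair detects them. Nesting this construction $\log N$ times gives access to every bit. Weights were also used to control planar crossings by Abboud and Dahlgaard~\cite{AD16}, with a grid of quadratic size.

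Our obstacles enclose narrow corridors, so the reduction does not apply to boxes that do not touch each other. It also uses path lengths in an essential way. Two cases therefore remain open; the second is from~\cite{MPS14}.

\begin{question}
In $\R^3$, is there a truly subquadratic algorithm for $L_1$ shortest paths among pairwise disjoint closed boxes? Is there one for minimum-link rectilinear paths?
\end{question}

\paragraph{Organization}
Section~\ref{sec:prelim} sets up the notation, the source problem and the register machine. Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:program} solves the source problem with a short register program. Section~\ref{sec:geometry} realizes register programs by obstacles and completes the lower bound.

\section{Fundamental concepts}\label{sec:prelim}

Let $[N]:=\{1,\dots,N\}$ and $\rng N:=\{0,\dots,N-1\}$. All lengths are $L_1$ lengths, and $\dist_Z$ denotes the shortest path distance within a set $Z$. The length of a path is the sum of the total variations of its coordinates. This gives the form of the independence principle of~\cite{CKKLOW26} that we need.

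\begin{observation}\label{obs:indep}
Let $Z\subset\R^2$ and let $B\subset\R^{d-2}$ be a box. The length of a path in the \emph{prism} $Z\times B$ is the sum of the lengths of its projections to $Z$ and to $B$. Consequently $\dist_{Z\times B}((p,b),(p',b'))=\dist_Z(p,p')+\|b-b'\|_1$.
\end{observation}

We treat both parts of Theorem~\ref{thm:lower} through one intermediate problem.

\begin{definition}
Fix $k\geq2$. An instance of \TA consists of powers of two $m,W\geq2$, indices $r_1,\dots,r_T\in[k]$ with $r_\tau\neq r_{\tau+1}$, states $q_{\rm in},q_{\rm out}\in\rng W$, and a relation $E_\tau(i)\subseteq\rng W^2$ for each $\tau\in[T]$ and $i\in\rng m$. A tuple $(i_1,\dots,i_k)\in\rng m^k$ is \emph{accepted} if there are states $q_{\rm in}=q_0,q_1,\dots,q_T=q_{\rm out}$ with $(q_{\tau-1},q_\tau)\in E_\tau(i_{r_\tau})$ for all $\tau$. The task is to decide whether some tuple is accepted.
\end{definition}

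\begin{lemma}\label{lem:sources}
$k$-OV reduces to \TA with $W=2$, $T=k\Delta$, and $m$ rounded up to a power of two. Branching program satisfiability reduces to \TA with $m=2^{\lceil\nu/k\rceil}$, $W\leq2S$ and $T=kS$. The reductions take $m\cdot\poly(\Delta)$ and $m\cdot\poly(S,\nu)$ time, respectively.
\end{lemma}

\begin{proof}
In both cases $r_\tau$ cycles through $1,\dots,k$. We call each cycle a round.

For $k$-OV, pad the lists by repeating vectors, and let $i_r$ select a vector from list $r$. In round $c$ the state records whether a zero has been seen in coordinate $c$. The last step of the round has a transition only if a zero has been seen by then, and that transition resets the state.

For a branching program, use the split-and-list method~\cite{Williams05}: divide the variables into $k$ blocks, and let $i_r$ be an assignment to block $r$. The states are the nodes, with $q_{\rm in}$ the source and $q_{\rm out}$ the sink. The relation $E_\tau(i)$ contains all pairs $(q,q)$, all edges labeled true, and all edges labeled by a literal of block $r_\tau$ that $i$ satisfies. A path has fewer than $S$ edges and each round can follow one of them, so $S$ rounds suffice.
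\end{proof}

Next we describe the machine that the obstacles will simulate. Let $N\geq2$ be a power of two. The machine has $k$ \emph{registers} with values in $\rng{2N}$. The \emph{leading bit} of a value $aN+u$ with $u\in\rng N$ is $a\in\{0,1\}$. A \emph{move} is a set of triples $(u,v,w)$, each meaning that input $u$ may be replaced by output $v$ at cost $w$. We allow the following moves.
\begin{itemize}
\item A \emph{map} is a set $\{(u,\varphi(u),w(u)):u\in U\}$, where $U\subseteq\rng{2N}$, the function $\varphi\colon U\to\rng{2N}$ is non-decreasing, and the costs are non-negative integers. Costs are zero unless stated otherwise.
\item The \emph{merge} consists of the triples $(j,j',0)$ with $j'\leq j$ and the triples $(N+j,j',0)$ with $j'\geq j$, where $j,j'\in\rng N$.
\item The \emph{reverse} of a map or of the merge is obtained by exchanging inputs and outputs.
\end{itemize}
An \emph{instruction} names an \emph{active} register, a different \emph{guard} register, and two moves $M_0,M_1$. To execute it, we read the leading bit $a$ of the guard, choose a triple of $M_a$ whose input is the value of the active register, and apply it. If there is no such triple, execution is stuck. When $M_0=M_1$ we do not mention the guard. A \emph{program} is a sequence of instructions. A \emph{run} is an execution of all of them that does not get stuck, and its \emph{cost} is the sum of the costs of the chosen triples.

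\section{Avoiding overlapping boxes}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. On each axis, the \emph{grid coordinates} are those of $s$, $t$ and the corners of the boxes. They define a grid with at most $2n+2$ coordinates per axis. Each obstacle is a union of relatively open faces of this grid. Let $G$ be the graph formed by the grid points and grid edges that lie in $F$, weighted by length. The following fact is standard.

\begin{lemma}\label{lem:grid}
$\dist_F(s,t)=\dist_G(s,t)$.
\end{lemma}

\begin{proof}
Take a path in $F$. Clamping it to the bounding box of the grid keeps it free and does not lengthen it. It is now covered by finitely many closed grid faces contained in $F$. By repeatedly jumping to the last point of the path that shares such a face with the current point, we obtain points $s=p_0,\dots,p_r=t$ such that consecutive points share a free face and $\sum_j\|p_j-p_{j-1}\|_1$ is at most the length of the path.

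Suppose that some points have a non-grid coordinate $c$ on some axis. Vary this coordinate for all of them simultaneously. The sum is linear in $c$ until $c$ reaches a grid coordinate or the coordinate of another point, so we can move to such a value without increasing the sum. No point leaves a closed face that contained it. After finitely many steps all $p_j$ are grid points, and we connect consecutive ones along the edges of their common face.
\end{proof}

Borrowing a term from~\cite{CKKLOW26}, we call a vertex of $G$ a \emph{portal} if it is $s$ or $t$, or lies on a $(d-2)$-dimensional face of the closure of an obstacle. There are $O(n\cdot n^{d-2})=O(n^{d-1})$ portals. A pair $p,q$ of vertices is \emph{clear} if every grid edge in the bounding box of $\{p,q\}$ lies in $F$.

\begin{lemma}\label{lem:flip}
Let $uv$ and $vw$ be edges of $G$ parallel to different axes, and let $v':=u+w-v$. If $v$ is not a portal, then $uv'$ and $v'w$ are edges of $G$.
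\end{lemma}

\begin{proof}
Let $uv$ be parallel to axis $i$ and $vw$ to axis $j$. By symmetry it suffices to consider $uv'$. Suppose that it meets an obstacle $I_1\times\dots\times I_d$. Then $u_\ell\in I_\ell$ for all $\ell\neq j$, and $I_j$ contains the open interval between $u_j$ and $w_j$. The open interval $I_i$ contains $u_i$ and ends at grid coordinates, so it contains the open interval between $u_i$ and $v_i$. As $uv$ is free, $v_j=u_j$ is not in $I_j$ and hence is an endpoint of $I_j$. As $vw$ is free, $v_i$ is likewise an endpoint of $I_i$. So $v$ is a portal.
\end{proof}

\begin{lemma}\label{lem:clear}
If $t$ is reachable from $s$, then there are portals $s=p_0,\dots,p_r=t$ such that consecutive portals form clear pairs and $\sum_j\|p_j-p_{j-1}\|_1=\dist_F(s,t)$.
\end{lemma}

\begin{proof}
Among the shortest $s$--$t$ paths in $G$, take one with the most portals. Consider its subpath between consecutive portals $p$ and $q$. We write the subpath as a word over $\{\pm1,\dots,\pm d\}$, where $\pm i$ is a step to the next or previous grid coordinate on axis $i$. By Lemma~\ref{lem:flip}, exchanging two adjacent letters of different axes gives another shortest path. The new vertex is not a portal, by maximality. Hence we may perform any sequence of such exchanges.

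If both $+i$ and $-i$ occurred, exchanges would make two opposite steps adjacent, which is impossible on a shortest path. So the subpath is monotone and has length $\|p-q\|_1$. The exchanges now generate every monotone grid path from $p$ to $q$. Each grid edge in the bounding box lies on such a path, so the pair is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A point or an axis-parallel segment meets an open box exactly when $2d$ inequalities between their coordinates hold. After building a $2d$-dimensional range tree on the obstacles~\cite{CGAA} in $\Ot(n)$ time, we can therefore test whether a point or such a segment is free in polylogarithmic time. This lets us list the portals in $\Ot(n^{d-1})$ time.

We build a graph $G'$ by a recursive procedure $\textsc{Connect}(P,j)$, following~\cite{CKV87}. Here $P$ is a set of vertices of $G$ that agree in coordinates $j+1,\dots,d$. If $|P|\leq1$, which includes the case $j=0$, we stop. Otherwise let $c$ be a median of the $j$-th coordinates in $P$. For each $p\in P$, let $p'$ be its projection onto the hyperplane $x_j=c$. If the segment $pp'$ is free, we add it to $G'$ and put $p'$ into a set $P'$. We then call $\textsc{Connect}(P',j-1)$, and we call $\textsc{Connect}(\cdot,j)$ on the two subsets of $P$ strictly on either side of the hyperplane. The initial call takes all portals and $j=d$. Nodes of $G'$ with equal coordinates are identified.

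We claim that $\textsc{Connect}(P,j)$ joins each clear pair $p,q\in P$ by a path of length $\|p-q\|_1$. If both points are strictly on one side of the hyperplane, this follows by induction. Otherwise $p'$ and $q'$ lie in the bounding box of $\{p,q\}$. Then $pp'$ and $qq'$ are free, and $p',q'$ are equal or form a clear pair in $P'$. By induction we get a path of length $\|p-p'\|_1+\|p'-q'\|_1+\|q'-q\|_1=\|p-q\|_1$, which proves the claim. All edges of $G'$ are free, so Lemma~\ref{lem:clear} gives $\dist_{G'}(s,t)=\dist_F(s,t)$.

The number of segment tests on $b$ points satisfies $f_j(b)\leq b+f_{j-1}(b)+2f_j(\lfloor b/2\rfloor)$, so $f_d(b)=O(b\log^d b)$. Thus we can build $G'$ and run Dijkstra's algorithm on it in $\Ot(n^{d-1})$ time.
\end{proof}

\section{Testing tuples with register programs}\label{sec:program}

This section contains the core of the lower bound. Its goal is the following theorem.

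\begin{theorem}\label{thm:program}
Given an instance of \TA, let $N:=mW$ and $K:=TWN(N-1)$. There is a program with $L=O(TW\log N)$ instructions that has a run of cost at most $K$ from the all-zero state to the all-zero state if and only if some tuple is accepted. Each triple costs at most $K$, and the program can be constructed in $O(LN)$ time.
\end{theorem}

\subsection{Forbidding a product of two sets}

We work with two registers $x$ and $y$. Our aim is to forbid $(x,y)\in A\times B$ for arbitrary sets $A$ and $B$. The next definition also records how strongly a program penalizes drift in $y$.

\begin{definition}
Let $A\subseteq\rng{2N}$ and $B\subseteq\rng N$. A program on $x,y$ is an \emph{$(A,B)$-filter} with \emph{base cost} $\kappa$ and \emph{stiffness} $\mu\geq1$ if the following hold for all $(x,y)\in\rng{2N}\times\rng N$.
\begin{enumerate}[(i)]
\item Every run from $(x,y)$ ends at some $(x,y')$ with $y'\in\rng N$, and costs at least $\kappa+\mu|y'-y|$.
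\item There is a run from $(x,y)$ of cost exactly $\kappa$ if and only if $(x,y)\notin A\times B$.
\end{enumerate}
\end{definition}

By (i), a run of cost $\kappa$ leaves both registers unchanged. Let $\rho$ be the cyclic left rotation of the bits of a value in $\rng{2N}$; that is, $\rho(aN+u):=2u+a$ for $a\in\{0,1\}$ and $u\in\rng N$.

\begin{lemma}\label{lem:wrap}
Let $\mu$ be a positive integer, and let $P$ be an $(A,B)$-filter with base cost $\kappa$ and stiffness $2\mu$. By adding six instructions, whose triples cost at most $\mu N$, we obtain a $(\rho^{-1}(A),B)$-filter with base cost $\kappa+\mu N$ and stiffness $\mu$.
\end{lemma}

\begin{proof}
Put $c_0(j):=\mu j$ and $c_1(j):=\mu(N-j)$. In the following program, $a$ ranges over $\{0,1\}$ and $j,u$ range over $\rng N$.
\begin{enumerate}
\item If $x$ has leading bit $a$, apply $j\mapsto aN+j$ to $y$, at cost $c_a(j)$.
\item If $y$ has leading bit $a$, apply $aN+u\mapsto 2u+a$ to $x$.
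\item Apply the merge to $y$.
\item Run $P$.
\item Apply the reverse of the merge to $y$.
\item If $y$ has leading bit $1-a$, apply $2u+a\mapsto aN+u$ to $x$.
\item If $x$ has leading bit $a$, apply $(1-a)N+j\mapsto j$ to $y$, at cost $c_{1-a}(j)$.
\end{enumerate}
For fixed $a$, each of the maps is increasing, so these are valid instructions.

Consider a run from $(x,y_0)$, and let $a$ be the leading bit of $x$. Steps 1 and 2 lead to $(\rho(x),aN+y_0)$. Step 3 leads to $(\rho(x),y_1)$ and step 4 to $(\rho(x),y_2)$, for some $y_1,y_2\in\rng N$. Since $\rho(x)$ has parity $a$, step 6 is stuck unless step 5 produces a value $(1-a)N+y_3$ with $y_3\in\rng N$. The run then ends at $(x,y_3)$.

If $a=0$, then step 3 gives $y_1\leq y_0$. Step 5 reverses a triple $(N+y_3,y_2,0)$, so $y_3\leq y_2$. If $a=1$, then in the same way $y_1\geq y_0$ and $y_3\geq y_2$. Writing $\theta:=2a-1$, in both cases we have
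\[
\theta(y_1-y_0)=|y_1-y_0|\qquad\text{and}\qquad\theta(y_3-y_2)=|y_3-y_2|.
\]
Steps 1 and 7 together cost
\[
c_a(y_0)+c_{1-a}(y_3)=\mu N+\mu\theta(y_3-y_0)\geq\mu N+\mu\bigl(|y_1-y_0|-|y_2-y_1|+|y_3-y_2|\bigr).
\]
Step 4 costs at least $\kappa+2\mu|y_2-y_1|$. The total cost is therefore at least
\begin{equation}\label{eq:drift}
\kappa+\mu N+\mu\bigl(|y_1-y_0|+|y_2-y_1|+|y_3-y_2|\bigr).
\end{equation}
Property (i) follows by the triangle inequality.

If the run costs exactly $\kappa+\mu N$, then \eqref{eq:drift} forces $y_0=y_1=y_2=y_3$. Steps 1 and 7 then cost $\mu N$, so step 4 costs $\kappa$, and hence $(\rho(x),y_0)\notin A\times B$. Conversely, if $(\rho(x),y_0)\notin A\times B$, we may choose $y_1=y_2=y_3=y_0$ and a run of $P$ of cost $\kappa$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:test}
For any $A,B\subseteq\rng N$ there is a program $\textsc{Forbid}(A,B)$ with $O(\log N)$ instructions such that the following hold for all $(x,y)\in\rng N^2$. Every run from $(x,y)$ ends in $\rng N^2$ and costs at least $N(N-1)$. A run of cost exactly $N(N-1)$ exists if and only if $(x,y)\notin A\times B$, and any such run ends at $(x,y)$. Each triple costs at most $N^2/2$.
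\end{lemma}

\begin{proof}
Let $N=2^g$ and $A_0:=\{N,\dots,2N-1\}$. Consider the instruction that applies to $y$ the identity on $\rng N$ if $x$ has leading bit $0$, and the identity on $\rng N\setminus B$ otherwise. It is an $(A_0,B)$-filter with base cost $0$ and stiffness $N$. Apply Lemma~\ref{lem:wrap} with $\mu=N/2,N/4,\dots,1$ in turn. We get a $(\rho^{-g}(A_0),B)$-filter with stiffness $1$ and base cost $N(N/2+\dots+1)=N(N-1)$. Values have $g+1$ bits, so $\rho^g$ brings the last bit to the front, and $\rho^{-g}(A_0)$ is the set of odd values.

Before this filter, apply to $x$ the increasing map that sends $u$ to $2u+1$ if $u\in A$ and to $2u$ if $u\in\rng N\setminus A$. After the filter, apply the reverse of this map.
\end{proof}

\subsection{Checking the transitions}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
We read a value $iW+q\in\rng N$ as an \emph{index} $i\in\rng m$ and a \emph{state} $q\in\rng W$. Choose any $r_0\in[k]\setminus\{r_1\}$. The program is as follows.
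\begin{enumerate}
\item To each register apply the reverse of the constant map $\rng N\to\{0\}$. This selects arbitrary values in $\rng N$.
\item To register $r_0$ apply the identity on the values with state $q_{\rm in}$.
\item For $\tau=1,\dots,T$, do the following.
\begin{enumerate}[(a)]
\item To register $r_\tau$ apply the non-decreasing map $iW+q\mapsto i$ and then its reverse. This keeps the index and selects an arbitrary new state.
\item For each $q\in\rng W$, run $\textsc{Forbid}(A,B)$ with register $r_{\tau-1}$ as $x$ and register $r_\tau$ as $y$, where
\[
A:=\{iW+q:i\in\rng m\},\qquad B:=\{iW+q':(q,q')\notin E_\tau(i)\}.
\]
\end{enumerate}
\item To register $r_T$ apply the identity on the values with state $q_{\rm out}$.
\item To each register apply the constant map $\rng N\to\{0\}$.
\end{enumerate}
There are $TW$ calls of \textsc{Forbid}, and all other instructions are free. So a run costs at most $K$ exactly when each call costs $N(N-1)$.

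In such a run no call changes a register, and the indices $i_1,\dots,i_k$ selected in step 1 persist until step 5. Let $q_0$ be the state of register $r_0$ in step 2, and let $q_\tau$ be the state selected in iteration $\tau$. During that iteration register $r_{\tau-1}$ still holds $q_{\tau-1}$, because $r_{\tau-1}\neq r_\tau$. The call with $q=q_{\tau-1}$ thus certifies $(q_{\tau-1},q_\tau)\in E_\tau(i_{r_\tau})$, so the tuple is accepted. Conversely, an accepted tuple and its sequence of states give choices for which every call can be run at cost $N(N-1)$. Each map is described by a table of size $O(N)$, which gives the construction time.
\end{proof}

\section{Realizing programs by obstacles}\label{sec:geometry}

Fix a program on $k=d-1$ registers with $L$ instructions, and an integer $K\geq1$ that bounds the cost of each triple. We call a run \emph{good} if it leads from the all-zero state to the all-zero state at cost at most $K$. Put
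\[
R:=2N,\qquad \sigma:=K+1.
\]
We use coordinates $(x_1,\dots,x_k,z)$. The value $u$ in register $r$ is represented by $x_r=\sigma u$, and the height $z$ plays the role of the program counter. We first build a free space with infinitely thin corridors and then thicken it.

\subsection{Mazes}

A \emph{wire} is a simple rectilinear path with $O(1)$ bends. The following routine lemma lets us connect points in order with prescribed lengths. Its proof is in the appendix.

\begin{lemma}\label{lem:wires}
There are integers $h,\lambda=O(\sigma R)$, depending only on $\sigma$ and $R$, with the following property. Let $r\leq R$, let $p_1<\dots<p_r$ and $q_1<\dots<q_r$ be integers in $[0,\sigma R]$, and let $c_1,\dots,c_r$ be integers with $|c_i|\leq2\sigma R$. Then there are pairwise disjoint wires from $(p_i,0)$ to $(q_i,h)$ of lengths $\lambda+c_i$. All bends have half-integral coordinates of size $O(\sigma R)$ and heights in $[1,h-1]$.
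\end{lemma}

Let $\eta:=(N+2)\sigma\leq\sigma R$, $H:=2h+\eta$ and $\Lambda:=2\lambda$.

\begin{lemma}\label{lem:maze}
For every move $M$ of the program there is a compact set $Z_M\subset\R\times[0,H]$, its \emph{maze}, with these properties.
\begin{enumerate}[(i)]
\item $Z_M$ is a union of $O(R)$ axis-parallel segments and at most one orthogonal polygon. In total it has $O(R)$ vertices and junctions, all half-integral.
\item At heights below $1$ and above $H-1$, the maze consists of vertical segments. They end at the points $(\sigma u,0)$ for the inputs $u$ of $M$, and at the points $(\sigma v,H)$ for the outputs $v$.
\item The distance in $Z_M$ from $(\sigma u,0)$ to $(\sigma v,H)$ is $\Lambda+w$ if $(u,v,w)\in M$, and is at least $\Lambda+\sigma$ if $M$ has no triple from $u$ to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflecting a maze upside down gives a maze for the reverse move, so we only treat maps and the merge. We first construct a \emph{core} in $[0,\sigma R]\times[0,\eta]$. It meets the bottom side in one integer point per input and the top side in one integer point per output, both in increasing order. We will find integers $\alpha_u,\gamma_v\in[0,2\sigma R]$ such that the distance in the core from input $u$ to output $v$ is $\alpha_u+\gamma_v+w$ if $(u,v,w)\in M$, and at least $\alpha_u+\gamma_v+\sigma$ if there is no such triple.

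\emph{Maps.} For each output $v$, let $u_v:=\min\varphi^{-1}(v)$. Draw a horizontal segment at height $1$ from abscissa $\sigma u_v$ to $\sigma\max\varphi^{-1}(v)$. Join it vertically to $(\sigma u,0)$ for each $u\in\varphi^{-1}(v)$, and to $(\sigma u_v,\eta)$. As $\varphi$ is non-decreasing, these trees are disjoint and the outputs are in order. We take $\alpha_u:=\eta+\sigma(u-u_{\varphi(u)})-w(u)$ and $\gamma_v:=0$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[dashed,gray] (-4,-1)--(4,-1) (-4,4)--(4,4);
\filldraw[fill=black!15,thick] (0,0)--(3,0)--(3,1)--(2,1)--(2,2)--(1,2)--(1,3)--(0,3)--cycle;
\node at (1,1) {$Q$};
\draw[thick] (0,3)--(-3,3)--(-3,-1) node[below]{$0$};
\draw[thick] (0,2)--(-2,2)--(-2,-1) node[below]{$1$};
\draw[thick] (0,1)--(-1,1)--(-1,-1) node[below]{$2$};
\draw[thick] (1,0)--(1,-1) node[below]{$3$};
\draw[thick] (2,0)--(2,-1) node[below]{$4$};
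\draw[thick] (3,0)--(3,-1) node[below]{$5$};
\draw[thick] (1,3)--(1,4) node[above]{$0$};
\draw[thick] (2,2)--(2,4) node[above]{$1$};
\draw[thick] (3,1)--(3,4) node[above]{$2$};
\end{tikzpicture}
\caption{The core of the merge for $N=3$ (the construction makes sense for any $N$). The shaded room and the solid lines are free. Inputs are at the bottom and outputs at the top.}\label{fig:merge}
\end{figure}

\emph{The merge.} We describe the core in units of $\sigma$ and up to translation; see Figure~\ref{fig:merge}. Its room is the staircase polygon
\[
Q:=\bigcup_{j\in\rng N}[0,j+1]\times[0,N-j].
\]
Any two points of $Q$ are joined by a monotone path in $Q$ through their coordinatewise minimum, so distances in $Q$ are plain $L_1$ distances. For $j\in\rng N$ we attach three leads to $Q$.
\begin{itemize}
\item Input $j$ runs from $(j-N,-1)$ up to $(j-N,N-j)$ and then right to $e_j:=(0,N-j)$.
\item Input $N+j$ runs from $(j+1,-1)$ up to $e_{N+j}:=(j+1,0)$.
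\item Output $j$ runs from $o_j:=(j+1,N-j)$ up to $(j+1,N+1)$.
\end{itemize}
The leads are pairwise disjoint and meet $Q$ only at their ends. The core has width $2N=R$ and height $N+2$. For $j,j'\in\rng N$ we compute
\begin{align*}
\|e_j-o_{j'}\|_1&=(j'+1)+|j-j'|=(j+1)+2\max\{0,j'-j\},\\
\|e_{N+j}-o_{j'}\|_1&=|j-j'|+(N-j')=(N-j)+2\max\{0,j-j'\}.
\end{align*}
The last term vanishes exactly for the pairs that the merge allows, and is at least $2$ otherwise. Adding the leads and restoring the scale, we may take $\alpha_j:=(2N-j+2)\sigma$, $\alpha_{N+j}:=(N-j+1)\sigma$ and $\gamma_{j}:=(j+1)\sigma$.

Finally, we lift the core by $h$ and apply Lemma~\ref{lem:wires} twice. Below the core, we connect $(\sigma u,0)$ to input $u$ by a wire of length $\lambda-\alpha_u$. Above it, we connect output $v$ to $(\sigma v,H)$ by a wire of length $\lambda-\gamma_v$. This gives (iii), and (i) and (ii) hold by construction.
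\end{proof}

\subsection{Stacking the mazes}

For $\ell=0,\dots,L$, \emph{floor} $\ell$ is the set $[0,\sigma R]^k\times\{\ell H\}$. Suppose that instruction $\ell$ has active register $r$, guard $r'$ and moves $M_0,M_1$. For each $a\in\{0,1\}$ we place between floors $\ell-1$ and $\ell$ the prism defined by
\[
\bigl(x_r,\,z-(\ell-1)H\bigr)\in Z_{M_a},\qquad
x_{r'}\in\bigl[\sigma aN,\ \sigma(aN+N-1)\bigr],\qquad
x_c\in[0,\sigma R]\ \text{ for } c\neq r,r'.
\]
The two prisms are disjoint, because their ranges of $x_{r'}$ are. Let $F_0$ be the union of all floors and prisms. Put $s:=(0,\dots,0,0)$, $t:=(0,\dots,0,LH)$ and $D:=L\Lambda+K$.

\begin{lemma}\label{lem:simulate}
If there is a good run, then $\dist_{F_0}(s,t)\leq D$. Otherwise $\dist_{F_0}(s,t)\geq D+1$.
\end{lemma}

\begin{proof}
Given a good run, follow a shortest path through the appropriate maze for each instruction, keeping all other coordinates fixed. By Lemma~\ref{lem:maze}, the total length is $L\Lambda$ plus the cost of the run.

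Conversely, take an $s$--$t$ path in $F_0$ of length less than $D+1=L\Lambda+\sigma$. Define \emph{crossing} $\ell$ as the subpath that ends at the first visit to floor $\ell$ and starts at the last preceding visit to floor $\ell-1$. The crossings occur in order and do not overlap. Each is connected and hence stays in one prism, say the one with bit $a_\ell$. Its projection to the maze of that prism runs from some input $u_\ell$ to some output $v_\ell$, and has length $\Lambda+y_\ell$ with $y_\ell\geq0$.

By Observation~\ref{obs:indep}, the length of the whole path is $L\Lambda+\sum_\ell y_\ell+\zeta$. Here $\zeta\geq0$ counts all movement outside the crossings, together with the movement of the non-active register coordinates within the crossings. Thus
\[
\sum_\ell y_\ell+\zeta<\sigma.
\]
By Lemma~\ref{lem:maze}(iii), the move $M_{a_\ell}$ of instruction $\ell$ contains a triple $(u_\ell,v_\ell,w_\ell)$ with $w_\ell\leq y_\ell$. The costs are integers, so $\sum_\ell w_\ell\leq K$.

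It remains to see that these triples form a run. Let $\xi^0$ be the all-zero state, and obtain $\xi^\ell$ from $\xi^{\ell-1}$ by setting the active register of instruction $\ell$ to $v_\ell$. Fix a register $c$. At the end of its last active crossing before crossing $\ell$, or at $s$ if there is none, we have $x_c=\sigma\xi^{\ell-1}_c$. From then until the start of crossing $\ell$, all movement of $x_c$ is counted in $\zeta$. So at the start of crossing $\ell$ we have $|x_c/\sigma-\xi^{\ell-1}_c|<1$.

For the active register, $x_c/\sigma=u_\ell$, so $u_\ell=\xi_c^{\ell-1}$. For the guard, $x_c/\sigma$ lies in the interval $[a_\ell N,a_\ell N+N-1]$, whose endpoints are integers. So $\xi_c^{\ell-1}$ lies in it too, and has leading bit $a_\ell$. The same estimate at $t$ shows that $\xi^L$ is the all-zero state. We have found a good run.
\end{proof}

\subsection{Thickening the free space}

Let $\delta:=1/(8(D+1))$, and let $F_\delta:=F_0+[-\delta,\delta]^d$ be the Minkowski sum of $F_0$ with a small cube.

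\begin{lemma}\label{lem:thicken}
If there is a good run, then $\dist_{F_\delta}(s,t)\leq D$. Otherwise $\dist_{F_\delta}(s,t)\geq D+\frac12$.
\end{lemma}

\begin{proof}
The first part follows from $F_0\subseteq F_\delta$. For the second, let $\psi\colon\R\to\R$ collapse $[c-\delta,c+\delta]$ to $c$ for every $c\in\frac12\mathbb Z$, and be linear in between. Its Lipschitz constant is $1/(1-4\delta)$. Since $F_0$ is a union of possibly degenerate boxes with half-integral corners, applying $\psi$ to every coordinate maps $F_\delta$ into $F_0$ and fixes $s$ and $t$. Therefore $\dist_{F_\delta}(s,t)\geq(1-4\delta)(D+1)=D+\frac12$.
\end{proof}

Let $U$ be the bounding box of $F_0$, enlarged by $1$ on all sides.

\begin{lemma}\label{lem:boxes}
The closure of $U\setminus F_\delta$ can be divided into $O(LR)$ interior-disjoint boxes in $\Ot(LR)$ time. For $d=3$, its boundary has $O(LR)$ vertices, edges and faces, and can be computed within the same time.
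\end{lemma}

\begin{proof}
Cut $U$ by the hyperplanes $z=\ell H\pm\delta$ for $\ell=0,\dots,L$. The lowest and the highest slab contain no free volume. By Lemma~\ref{lem:maze}(ii), the part of $F_\delta$ in the thin slab around a floor is a single box, namely the thickened floor. Its complement in the slab consists of $O(1)$ boxes.

In each remaining slab, $F_\delta$ consists of two disjoint thickened prisms. Each is the product of a $(d-2)$-dimensional box and a thickened maze. A thickened maze has $O(R)$ vertices, because each of them is within $\delta$, in both coordinates, of a vertex or junction of the maze. A plane sweep divides its complement into $O(R)$ rectangles. We multiply these by the $(d-2)$-dimensional box. The rest of the slab consists of $O(1)$ boxes.

For $d=3$, each slab contributes $O(R)$ boundary features. Every cutting plane has, on one of its sides, a free cross-section that is a single rectangle or empty. So features of different mazes never meet, and gluing the slabs keeps the total at $O(LR)$.
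\end{proof}

\subsection{Wrapping up the proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:circuit}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given an instance of \TA, take the program of Theorem~\ref{thm:program} and construct $F_\delta$. By Lemma~\ref{lem:thicken}, some tuple is accepted if and only if $\dist_{F_\delta}(s,t)\leq D$. For the polyhedral version, the obstacles are the components of the closure of $U\setminus F_\delta$.

For the version with open boxes, enlarge each box of Lemma~\ref{lem:boxes} by $\delta/2$ on all sides and take its interior. The original boxes have $L_\infty$ distance at least $\delta$ from $F_0$, so all of $F_0$ stays free. The new boxes cover $U\setminus F_\delta$, including the boundary of $U$, so every free path from $s$ stays in $F_\delta$. The distance thus lies between $\dist_{F_\delta}(s,t)$ and $\dist_{F_0}(s,t)$. Again it is at most $D$ exactly when some tuple is accepted.

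In both versions the instance has size
\begin{equation}\label{eq:size}
n=O(LR)=O\bigl(m\,TW^2\log(mW)\bigr),
\end{equation}
and is constructed in time within a polylogarithmic factor of this bound. Scaling by $16(D+1)$ makes all coordinates integers of size $O(D^2)=(mTW)^{O(1)}$. This is polynomial in $n$, after padding the instance with irrelevant obstacles if necessary.

An $O(n^{k-\eps})$ algorithm therefore solves \TA in $m^{k-\eps}\poly(T,W,\log m)$ time. Statements (a) and (b) follow from Lemma~\ref{lem:sources}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuit}]
Williams~\cite{Williams14} showed that there is a constant $c_0$ with the following property: if, for every polynomial size bound, satisfiability of formulas of that size on $\nu$ variables can be decided deterministically in $O(2^\nu/\nu^{c_0})$ time, then $\mathrm{NEXP}$ does not have polynomial-size formulas. A De Morgan formula with $S$ leaves becomes a branching program with at most $S+1$ nodes by series and parallel composition. For $S=\poly(\nu)$, Lemma~\ref{lem:sources} and \eqref{eq:size} give an instance with $n=2^{\nu/k}\poly(\nu)$ boxes. The assumed algorithm solves it in $2^\nu\poly(\nu)/\nu^c$ time, where the polynomial does not depend on $c$. For large enough $c$ this is $O(2^\nu/\nu^{c_0})$.
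\end{proof}

\appendix
\section{Disjoint wires of prescribed lengths}

\begin{proof}[Proof of Lemma~\ref{lem:wires}]
Put $X:=\sigma R$, $E:=4X+6R+5$, $h:=E+2R+2$ and $\lambda:=h+E$. For $i\in[r]$ let
\[
s_i:=X+3i,\qquad b_i:=2s_i+4-p_i-q_i,\qquad e_i:=(E+c_i-b_i)/2.
\]
Since $0\leq b_i\leq2X+6R+4$ and $|c_i|\leq2X$, we have $0<e_i<E$. Wire $i$ visits the following points in order:
\begin{gather*}
(p_i,0),\quad(p_i,R+1-i),\quad(s_i,R+1-i),\\
(s_i,R+1+e_i),\quad(s_i+1,R+1+e_i),\quad(s_i+1,R+1),\quad(s_i+2,R+1),\\
(s_i+2,h-R-1+i),\quad(q_i,h-R-1+i),\quad(q_i,h).
\end{gather*}
Its horizontal length is $b_i$ and its vertical length is $h+2e_i$, which sum to $\lambda+c_i$.

We check disjointness in three ranges of heights. Up to height $R+1$, a wire with a larger index starts further right, turns right at a lower height, and turns up further right, so the wires are nested. Between heights $R+1$ and $R+1+E=h-R-1$, wire $i$ stays within the abscissae $[s_i,s_i+2]$, and these intervals are disjoint. Above that, a wire with a larger index arrives further right, turns left at a greater height, and turns up further right, so the wires are nested again.
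\end{proof}

\end{document}
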